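\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{propo}{Proposition}[section]
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\law}{law}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Aronson's estimates with time-dependent anisotropy]{Aronson's estimates for parabolic equations with time-dependent anisotropy:\\ a necessary and sufficient condition}
\author{Claude}
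\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider parabolic equations in divergence form whose measurable diffusion matrix is comparable to a given, possibly singular, matrix $B(t)\ge0$. A model is
$$
u_t-\sum_{i=1}^N b_i(t)\,D_i\big(a_i(x,t)D_iu\big)=0,\qquad b_i\ge0,\quad \Lambda^{-1}\le a_i\le\Lambda .
$$
We characterize the locally integrable $B$ for which all these equations obey two-sided Gaussian bounds. When the condition is violated, the upper bound already fails for a scalar coefficient arbitrarily close to one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main results}

\subsection{Introduction}
By the work of Nash \cite{Nash} and Aronson \cite{Aro}, the fundamental solution of a uniformly parabolic equation in divergence form lies between two Gaussians, however rough the coefficients are. The heat equation is only one of many equations with a Gaussian kernel. Let $J\subset\R$ be an interval, and let $B\in L^1_{loc}(J)$ take values in the symmetric, positive semidefinite $N\times N$ matrices. The equation
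\begin{equation}\label{model}
u_t-\dive\big(B(t)Du\big)=0
\end{equation}
is solved, from time $s$ to time $t$, by convolution with the centered Gaussian measure $G_{C(s,t)}$ of covariance $2C(s,t)$, where
\[
C(s,t):=\int_s^tB(\tau)\,d\tau
\]
is the \emph{Gramian}. After a change of variables, \eqref{model} includes Kolmogorov's equation and, more generally, the equations with linear drift and diffusion independent of $x$. The problem we address is to decide for which $B$ the Gaussian behaviour survives a bounded measurable perturbation of the coefficients.

To be precise, we deal with
\begin{equation}\label{eq}
u_t-\dive\big(A(x,t)Du\big)=0\qquad\text{in }\R^N\times J,
\end{equation}
where the matrix $A$ is measurable, not necessarily symmetric, and for some $\Lambda\ge1$ and all $\xi,\eta\in\R^N$
\begin{equation}\label{struct}
\begin{cases}
A(x,t)\xi\cdot\xi\ge\Lambda^{-1}B(t)\xi\cdot\xi,\\[1mm]
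|A(x,t)\xi\cdot\eta|\le\Lambda\,(B(t)\xi\cdot\xi)^{1/2}\,(B(t)\eta\cdot\eta)^{1/2}.
\end{cases}
\end{equation}
For symmetric $A$ this means $\Lambda^{-1}B\le A\le\Lambda B$. We denote by $U_{s,t}$ the operator that maps $u(\cdot,s)\in L^2(\R^N)$ to $u(\cdot,t)$.

\subsection{Main Results}
We say that times $t_0<t_1<\dots<t_m$ in $J$ form a \emph{crossing chain} of length $m$ if, in the order of symmetric matrices,
\begin{equation}\label{cross}
C(t_{k-1},t_k)\not\le C(t_0,t_{k-1})\quad\text{and}\quad C(t_{k-1},t_k)\not\le C(t_k,t_m),\qquad k=1,\dots,m .
\end{equation}
Thus each interval of the chain diffuses more than its whole past in some direction, and more than its whole future in some direction. The \emph{crossing number} $n(B)$ is the supremum of the lengths of crossing chains, and is zero if there are none. For the heat equation $n(B)=1$. When $n(B)$ is finite, we call $N$, $\Lambda$ and $n(B)$ \emph{the data}.

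\begin{theorem}\label{th1}
Assume that $n(B)<\infty$. There are constants $K,L\ge1$, depending only on the data, such that for every $A$ satisfying \eqref{struct}, all $s<t$ in $J$ and all $0\le\varphi\in L^2(\R^N)$,
\begin{equation}\label{aronson}
K^{-1}\,G_{C(s,t)/L}*\varphi\ \le\ U_{s,t}\varphi\ \le\ K\,G_{LC(s,t)}*\varphi .
\end{equation}
\end{theorem}

If $C=C(s,t)$ is invertible, \eqref{aronson} says that $U_{s,t}$ has a kernel $\Gamma$ and that, with a larger $K$, for a.e.\ $x,y$
\[
\frac{K^{-1}}{\sqrt{\det C}}\,e^{-\frac L4C^{-1}(x-y)\cdot(x-y)}\le\Gamma(x,t;y,s)\le\frac{K}{\sqrt{\det C}}\,e^{-\frac1{4L}C^{-1}(x-y)\cdot(x-y)} .
\]
The hypothesis of Theorem \ref{th1} is also necessary.

\begin{theorem}\label{th2}
Assume that $n(B)=\infty$. For every $\eps\in(0,1)$ there is a measurable scalar function $a$, smooth in $x$, with $|a-1|\le\eps$, such that for $A=aB$
\[
\sup\Big\{\det\big(\Sigma+C(s,t)\big)^{1/2}\,\|U_{s,t}G_\Sigma\|_{L^2}^2\ :\ s<t\text{ in }J,\ \Sigma>0\Big\}=\infty .
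\]
In particular, the upper bound in \eqref{aronson} holds for no $K,L\ge1$.
\end{theorem}

For instance, on $J=(0,\infty)$, Theorem \ref{th1} applies to $B=\mathrm{diag}(t^{q_1},\dots,t^{q_N})$ for all $q_i>-1$, by Lemma \ref{halving} below. Theorem \ref{th2} applies to $B=\mathrm{diag}(1,e^{-t})$, for which the times $t_k=3^k$ satisfy \eqref{cross}.

Consider now an equation with a time-dependent linear drift,
\begin{equation}\label{drift}
f_t+M(t)x\cdot Df=\dive\big(A_0(x,t)Df\big),
\end{equation}
where $M\in L^1_{loc}(J)$ and $A_0$ satisfies \eqref{struct} relative to a matrix $B_0(t)$. Let $\Phi$ be an invertible solution of $\Phi'=M\Phi$. Then $u(x,t)=f(\Phi(t)x,t)$ solves \eqref{eq}-\eqref{struct} with $B=\Phi^{-1}B_0\Phi^{-T}$. By Gaussian bounds for \eqref{drift} we mean \eqref{aronson} in these variables. A special case is the kinetic equation
\begin{equation}\label{kinetic}
f_t+\mu(t)\,v\cdot D_yf=\dive_v\big(a(y,v,t)D_vf\big),\qquad y,v\in\R^d,
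\end{equation}
with $a$ bounded, measurable and uniformly elliptic.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $J$ is compact and $M,B_0$ are real-analytic near $J$, then \eqref{drift} has two-sided Gaussian bounds on $J$.
\item[(ii)] If $\mu\ge0$ is a doubling weight on $\R$, then \eqref{kinetic} has two-sided Gaussian bounds on $\R$.
\item[(iii)] Let $\mu(t)=e^{-1/t^2}$ and $J=[-1,0]$, so that the drift is $C^\infty$ and every $C(s,t)$, $s<t$, is invertible. The Gaussian upper bound for \eqref{kinetic} fails for scalar coefficients $a$ arbitrarily close to $1$.
\end{enumerate}
\end{corollary}

\subsection{Novelty and Significance}
For autonomous symmetric diffusions, two-sided Gaussian bounds are stable under bounded perturbations, by the theorem of Grigor'yan \cite{Gri} and Saloff-Coste \cite{Sal}. Sturm \cite{Stu} and Lierl and Saloff-Coste \cite{LieSal} allow time-dependent energies that stay comparable to a fixed one. Huang and Kumagai \cite{HuaKum} found that stability can fail for random walks among time-dependent conductances, whose reversible measure changes with time. In \eqref{eq} the Lebesgue measure is invariant at all times, and only the anisotropy changes.

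The closest results concern Kolmogorov operators with measurable diffusion and a constant drift matrix. Gaussian upper bounds are due to Pascucci and Polidoro \cite{PasPol} and to Lanconelli and Pascucci \cite{LanPas}. Lanconelli, Pascucci and Polidoro \cite{LPP} derived two-sided bounds on bounded time intervals from the Harnack inequality, for which see \cite{GIMV,DMNZ}. Local regularity for more general rough hypoelliptic equations is studied in \cite{DieHir}. Recent work treats unbounded lower order terms \cite{Aus}, friction at large times \cite{Gad} and degenerate weights \cite{Nys}. Diffusion coefficients depending on time alone are considered in \cite{BraPol}, and time-dependent drifts with H\"older continuous diffusion in \cite{DelMen}. To our knowledge, neither a criterion for general $B$ nor a counterexample was available. Corollary \ref{cor}(i) contains the estimate of \cite{LPP} for operators without lower order terms other than the linear drift.

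The usual proofs iterate an estimate over infinitely many time intervals on each of which the equation smooths in all directions, and they also yield H\"older continuity. Under our hypothesis such intervals need not exist, and the kernel need not be continuous. Take $N=2$, $B=e_1\otimes e_1$ on $[0,1]$ and $B=e_2\otimes e_2$ on $(1,2]$, so that $n(B)\le3$. Let $A=B$ on $[0,1]$ and $A=a(x_1)B$ on $(1,2]$. In terms of one-dimensional Gaussians,
\[
\Gamma(x,2;0,0)=G_1(x_1)\,G_{a(x_1)}(x_2),
\]
which is as irregular as $a$.

\subsubsection{The Method}
As in \cite{Nash}, the starting point is a joint estimate of entropy and moments, but no Sobolev or Nash inequality is used. We follow \eqref{eq} up to an intermediate time and \eqref{model} afterwards, in the manner of Lindeberg's replacement argument. If $n(B)<\infty$, any interval splits into boundedly many stages, each dominated by its past or by its future, and we compare the interpolated solutions at the two ends of a stage. The estimate closes because we choose the final time where the entropy is farthest below its Gaussian value. This choice is reminiscent of the point selection of Krylov and Safonov \cite{KrySaf}. Further passages through the same stages give the pointwise bounds. The lower one uses a relative entropy inequality of the kind proved in \cite{BRS}. Entropy along an auxiliary heat flow appears, for a different purpose, in \cite{LMMNSZ}.

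For Theorem \ref{th2} we use plane waves with independent random phases, a device familiar from models of mixing \cite{Pie}. Small effects then accumulate over many scales, much as in the construction of singular elliptic measures in \cite{CFK}.

\subsubsection{Structure of the paper}
Sections \ref{S2} and \ref{S3} contain notation and preliminaries. Section \ref{S4} extracts from the hypothesis $n(B)<\infty$ the two facts we need. The entropy estimate is proved in Section \ref{S5}, and Theorem \ref{th1} in Sections \ref{S6} and \ref{S7}. Theorem \ref{th2} is proved in Section \ref{S8}, and Corollary \ref{cor} in Section \ref{S9}. Well-posedness and two elementary lemmas are left to the Appendix.

\section{Notation}\label{S2}

\subsection{Constants and Gaussians}
In Sections \ref{S3}--\ref{S7}, $\gamma\ge1$ stands for a constant determined by the data, and $R(\eps)\ge1$ for a constant determined by the data and $\eps$. Their values may differ at each occurrence. From now on a subscript $t$ denotes evaluation, $u_t=u(\cdot,t)$, and $\partial_t$ is the time derivative.

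For a symmetric $Q\ge0$ we set $|\xi|_Q:=(Q\xi\cdot\xi)^{1/2}$. As measures,
\begin{equation}\label{gauss}
G_Q*G_{Q'}=G_{Q+Q'},\qquad G_Q\le\lambda^{N/2}G_{\lambda Q}\quad\text{for }\lambda\ge1 .
\end{equation}
If $Q>0$ we identify $G_Q$ with its density $\det(4\pi Q)^{-1/2}E_Q$, where
\begin{equation}\label{EQ}
E_Q(x):=e^{-\frac14|x|^2_{Q^{-1}}}=\inf_{\xi\in\R^N}e^{\xi\cdot x+|\xi|_Q^2}.
\end{equation}

\subsection{Geometry}
Given $s<T$ in $J$ and matrices $\Sigma,\Sigma'>0$, the \emph{past} and the \emph{future} at time $t\in[s,T]$ are
\[
P_t:=\Sigma+C(s,t),\qquad F_t:=\Sigma'+C(t,T).
\]
Their sum $W:=P_t+F_t$ does not depend on $t$. An interval $[t',t'']\subset[s,T]$ is called
\[
\text{a \emph{past stage} if }\ C(t',t'')\le P_{t'},\qquad\text{a \emph{future stage} if }\ C(t',t'')\le F_{t''} .
\]
In the first case $P_{t''}\le2P_{t'}$, and in the second $F_{t'}\le2F_{t''}$.

\section{Functional Setting and Auxiliary Results}\label{S3}

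\subsection{Weak solutions}\label{weak}
Conditions \eqref{struct} mean that $A=B^{1/2}aB^{1/2}$ for a measurable matrix $a$ with $a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|a\xi|\le\Lambda|\xi|$. A weak solution on $[s,T]$ is a distributional solution with
\[
u\in C([s,T];L^2(\R^N)),\qquad B^{1/2}Du\in L^2(\R^N\times(s,T)).
\]
We recall in Section \ref{A1} that the Cauchy problem is well posed in this class, and that $U_{s,t}\varphi$ is the $L^2$ limit of the solutions obtained by mollifying $a$ in $x$. Mollification changes neither $B$ nor $\Lambda$. \emph{In the proof of Theorem \ref{th1} we therefore assume that $a$ has bounded $x$-derivatives of every order.}

In this case $U_{s,t}$ preserves the Schwartz class and the integral, and its adjoint is the transition operator of a continuous strong Markov process $X$:
\begin{equation}\label{incr}
U^*_{s,t}\varphi(x)=\int\varphi(x+z)\,\pi^x_{s,t}(dz),\qquad \pi^x_{s,t}:=\law\big(X_t-x\ \big|\ X_s=x\big).
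\end{equation}
We call $\pi^x_{s,t}$ the \emph{increment laws}. We use two remarks repeatedly.
\begin{enumerate}
\item[(a)] $U_{s,t}G_\Sigma\to\pi^0_{s,t}$ weakly as $\Sigma\to0$. Since \eqref{struct} is invariant under translations in $x$, estimates for $\pi^0_{s,t}$ hold for every $\pi^x_{s,t}$.
\item[(b)] $U_{s,t}$ is the adjoint solution operator, on $[-t,-s]$, for the coefficients $A(x,-\tau)^T$. Time reversal preserves the crossing number. Hence $U_{s,t}$ also has the form \eqref{incr}, and its increment laws satisfy all the estimates that we prove for $\pi^x_{s,t}$.
\end{enumerate}

\subsection{Entropy}
For a positive probability density $f$ and probability measures $\mu,\nu$ we write
\[
h(f):=-\int f\log f,\qquad \I_t(f):=\int\frac{|Df|^2_{B(t)}}f,\qquad\cH(\mu|\nu):=\int\log\frac{d\mu}{d\nu}\,d\mu .
\]
The relative entropy $\cH$ is jointly convex and jointly lower semicontinuous under weak convergence. It does not increase when both arguments are convolved with the same probability measure. For $Q>0$ we have $h(G_Q)=\frac12\log\det(4\pi eQ)$ and
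\begin{equation}\label{relG}
0\le\cH(f|G_Q)=h(G_Q)-h(f)-\frac N2+\frac14\int|x|^2_{Q^{-1}}f .
\end{equation}
For a vector field $V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int\frac{|V*G_Q|^2}{f*G_Q}\le\int\frac{|V|^2}f,
\end{equation}
and the same holds with the roles of $f$ and $G_Q$ exchanged. Consequently
\begin{equation}\label{fisher}
\I_t(f*G_Q)\le\min\Big\{\I_t(f),\ \tfrac12\tr\big(B(t)Q^{-1}\big)\Big\}.
\end{equation}

\subsection{Uniform absolute continuity}
For probability measures we write $\mu\prec\nu$ if
\[
\mu(S)\le R(\eps)\,\nu(S)+\eps\qquad\text{for all Borel sets }S\text{ and all }\eps>0 .
\]
Equivalently, $(\mu-R(\eps)\nu)_+$ has mass at most $\eps$. The point of this notation is that $R(\eps)$ depends only on $\eps$ and the data. The relation passes to weak limits, because it can be tested with continuous functions $0\le\varphi\le1$. Since $r\log r\ge-1$, the set $\{d\mu/d\nu>R\}$ has $\mu$-measure at most $(\cH(\mu|\nu)+1)/\log R$. Thus
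\begin{equation}\label{Hprec}
\cH(\mu|\nu)\le\gamma\quad\Longrightarrow\quad\mu\prec\nu .
\end{equation}
Inequalities of this type can be chained. If $\ell\le\gamma$ and $Y_0,\dots,Y_\ell,Z\ge0$, then
\begin{equation}\label{chain}
Y_j\le R(\eps)Y_{j-1}+\eps Z\ \ \text{for all }j,\eps\quad\Longrightarrow\quad Y_\ell\le R(\eps)Y_0+\eps Z\ \ \text{for all }\eps .
\end{equation}
For two steps, use $\eps/2$ in the second and $\eps/(2R(\eps/2))$ in the first; then argue by induction.

\section{Two Partitions of Time}\label{S4}
In Sections \ref{S4}--\ref{S7} we assume $n:=n(B)<\infty$.

\begin{lemma}\label{stages}
For all $s<T$ and $\Sigma,\Sigma'>0$, the interval $[s,T]$ can be partitioned into at most $2n+1$ intervals, each of which is a past stage or a future stage.
\end{lemma}

\begin{proof}
Let $\tau_0=s$. As long as $\tau_{j-1}<T$, let $\tau_j$ be the largest $t\le T$ for which $[\tau_{j-1},t]$ is a stage of either kind. It exists and exceeds $\tau_{j-1}$, since $C$ is continuous and $\Sigma>0$. By maximality, $[\tau_{j-1},\tau_{j+1}]$ is not a stage. Hence, whenever $\tau_{2m}$ is defined, the times $\tau_0,\tau_2,\dots,\tau_{2m}$ form a crossing chain, and $m\le n$.
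\end{proof}

The second partition may have arbitrarily many intervals, but in each direction it satisfies a reverse Cauchy--Schwarz inequality.

\begin{lemma}\label{dini}
Every $[t',t'']\subset[s,T]$ has a partition $t'=r_0<\dots<r_\ell=t''$ such that $C(r_{k-1},r_k)\le2P_{r_{k-1}}$ for all $k$, and
\[
\sum_{k=1}^\ell|\xi|_{C(r_{k-1},r_k)}\le6^{n+1}|\xi|_{C(t',t'')}\qquad\text{for all }\xi\in\R^N .
\]
\end{lemma}

\begin{proof}
Let $r_k$ be the largest $t\le t''$ with $C(r_{k-1},t)\le2P_{r_{k-1}}$. If $r_k<t''$, maximality gives
\begin{equation}\label{full}
C(r_{k-1},r_k)\not\le P_{r_{k-1}} .
\end{equation}
In that case $\det P_{r_k}\ge2\det P_{r_{k-1}}$, so $t''$ is reached after finitely many steps.

Fix $\xi$ and put $c_k=|\xi|^2_{C(r_{k-1},r_k)}$. Suppose that indices $0\le k_0<\dots<k_m\le\ell$ satisfy
\begin{equation}\label{depth}
\sum_{k_{i-1}<k\le k_i}c_k\ >\sum_{k_i<k\le k_m}c_k,\qquad i=1,\dots,m .
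\end{equation}
Then $r_{k_0},\dots,r_{k_{m-1}}$ is a crossing chain. Indeed, the first condition in \eqref{cross} follows from \eqref{full} with $k=k_{i-1}+1$, and the second from \eqref{depth}. Therefore $m\le n+1$, and Lemma \ref{sequences} of the Appendix gives the conclusion.
\end{proof}

\section{A Nash-type Entropy Estimate}\label{S5}

\begin{propo}\label{entropy}
Let $\Sigma>0$ and $u_t=U_{s,t}G_\Sigma$. For all $t\ge s$ in $J$ and all $\xi\in\R^N$,
\[
|h(u_t)-h(G_{P_t})|\le\gamma,\qquad\int(\xi\cdot x)^2u_t\le\gamma|\xi|^2_{P_t},\qquad\cH(u_t|G_{P_t})\le\gamma .
\]
\end{propo}

\subsection{Proof of Proposition \ref{entropy}}
Fix $T_0>s$ in $J$. The \emph{deficit} $g(t):=h(G_{P_t})-h(u_t)$ is continuous and vanishes at $s$. We set
\[
\bar g:=\max_{[s,T_0]}g,\qquad\omega:=1+\max_{[s,T_0]}g-\min_{[s,T_0]}g,\qquad I(t):=\I_t(u_t).
\]
Our aim is to show that $\omega\le\gamma$. The differentiations below are justified in Section \ref{A1}. We have $\frac d{dt}h(u_t)=\int ADu\cdot Du/u\ge\Lambda^{-1}I(t)$, and therefore
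\begin{equation}\label{prod}
\int_{t'}^{t''}I\,dt\le\Lambda\Big(\frac N2\log3+g(t')-g(t'')\Big)\qquad\text{if }\ C(t',t'')\le2P_{t'} .
\end{equation}
The right-hand side is at most $\gamma\omega$. Applying the Cauchy--Schwarz inequality on each interval of Lemma \ref{dini} and summing, we get, for \emph{every} $[t',t'']\subset[s,T_0]$,
\begin{equation}\label{length}
\int_{t'}^{t''}|\xi|_{B(t)}\sqrt{I(t)}\,dt\le\gamma\sqrt\omega\,|\xi|_{C(t',t'')} .
\end{equation}

\noindent\textbf{Claim 1.} There is $\gamma_1\ge1$, depending only on the data, such that
\begin{equation}\label{moment}
\int(\xi\cdot x)^2u_t\le2\gamma_1\omega\,|\xi|^2_{P_t}\qquad\text{on }[s,T_0].
\end{equation}
Moreover, $\omega\le\gamma(1+\bar g)$.

\begin{proof}
Let $m(t)$ be the left-hand side of \eqref{moment}. By \eqref{struct},
\[
m'=-2\int(\xi\cdot x)\,ADu\cdot\xi\le2\Lambda|\xi|_{B}\sqrt{m\,I}.
\]
Since $m(s)=2|\xi|_\Sigma^2$, \eqref{moment} follows from \eqref{length}. Now \eqref{relG} with $Q=\gamma_1\omega P_t$ gives
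\begin{equation}\label{HQ}
0\le\cH(u_t|G_{\gamma_1\omega P_t})\le g(t)+\frac N2\log(\gamma_1\omega).
\end{equation}
Hence $\omega\le1+\bar g+\frac N2\log(\gamma_1\omega)$, which implies the second assertion.
\end{proof}

It remains to bound $\bar g$, which we may assume positive. Choose $T\in(s,T_0]$ with $g(T)=\bar g$, and define on $[s,T]$
\[
w_t:=u_t*G_{F_t},\qquad\tilde g(t):=h(G_W)-h(w_t).
\]
Then $\tilde g(s)=0$. We take $\Sigma'$ so small that $|\tilde g(T)-\bar g|\le1$.

\medskip\noindent\textbf{Claim 2.} We have $\tilde g\le g+\gamma\sqrt\omega$ on $[s,T]$.

\begin{proof}
Let $Q=\gamma_1\omega P_t$. Since $Q+F_t\ge W$, \eqref{relG} yields
\[
\tilde g(t)-\frac N2\le\cH(w_t|G_{Q+F_t})\le\cH(u_t|G_Q),
\]
and we conclude by \eqref{HQ}.
\end{proof}

\noindent\textbf{Claim 3.} If $[t',t'']$ is a stage of either kind, then
\begin{equation}\label{step}
|\bar g-\tilde g(t')|\le\gamma\big(|\bar g-\tilde g(t'')|+\sqrt\omega\big).
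\end{equation}

\begin{proof}
With $V=(a-\mathrm{Id})B^{1/2}Du$ we have $\partial_tw=\dive\big(B^{1/2}(V*G_{F_t})\big)$. By \eqref{CS},
\begin{equation}\label{gprime}
|\tilde g'(t)|=\Big|\int\frac{(V*G_{F_t})\cdot B^{1/2}Dw}w\Big|\le(\Lambda+1)\sqrt{I(t)\,\I_t(w_t)} .
\end{equation}
On a past stage we use the first bound in \eqref{fisher}, then \eqref{prod}, and finally $g(t')\le\bar g$ together with Claim 2:
\[
|\tilde g(t'')-\tilde g(t')|\le\gamma\int_{t'}^{t''}I\,dt\le\gamma\big(1+\bar g-g(t'')\big)\le\gamma\big(|\bar g-\tilde g(t'')|+\sqrt\omega\big).
\]
On a future stage put $\xi_i=F_{t''}^{-1/2}e_i$, so that $|\xi_i|_{C(t',t'')}\le1$. Since $F_t\ge F_{t''}$, the second bound in \eqref{fisher} gives $\I_t(w_t)\le\sum_i|\xi_i|^2_{B(t)}$. Then \eqref{gprime} and \eqref{length} yield $|\tilde g(t'')-\tilde g(t')|\le\gamma\sqrt\omega$.
\end{proof}

We apply \eqref{step} to the stages of Lemma \ref{stages}, going backwards from $T$ to $s$. With Claim 1 this gives
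\[
\bar g=|\bar g-\tilde g(s)|\le\gamma\sqrt\omega\le\gamma\sqrt{1+\bar g}.
\]
Hence $\bar g\le\gamma$ and $\omega\le\gamma$, independently of $T_0$ and $\Sigma$. This is the first estimate of the proposition. The second is \eqref{moment}, and the third follows from \eqref{relG}.\qed

\subsection{Consequences for the increment laws}

\begin{lemma}\label{increments}
There is $\kappa\ge2$, depending only on the data, such that for all $x,\xi\in\R^N$ and $s<t$, with $C=C(s,t)$,
\[
\pi^x_{s,t}\prec G_C,\qquad\int(\xi\cdot z)^2\pi^x_{s,t}(dz)\le\gamma|\xi|_C^2,\qquad\int e^{\xi\cdot z}\,\pi^x_{s,t}(dz)\le5e^{\frac\kappa2|\xi|^2_C}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma\to0$ in Proposition \ref{entropy}. Lower semicontinuity and \eqref{Hprec} give the first two assertions. Let $\gamma_2$ be the constant in the second.

The third follows by the usual stopping time argument of John--Nirenberg type. Assume first that $|\xi|_C^2\le\delta:=(8e^2\gamma_2)^{-1}$, and let $\tau$ be the first time at which $|\xi\cdot(X_\tau-x)|=1$. If $\tau\le t$, one of $|\xi\cdot(X_t-x)|$ and $|\xi\cdot(X_t-X_\tau)|$ is at least $1/2$. By Chebyshev's inequality and the strong Markov property, $\mathbb P(\tau\le t)\le8\gamma_2\delta=e^{-2}$. Restarting at $\tau$ and iterating, we get $\mathbb P(|\xi\cdot(X_t-x)|\ge j)\le e^{-2j}$ for all integers $j\ge0$. Thus
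\[
\E\,e^{\xi\cdot(X_t-x)}\le\sum_{j\ge0}e^{j+1}e^{-2j}\le5 .
\]
In general, split $[s,t]$ into at most $1+|\xi|_C^2/\delta$ intervals on which the smallness condition holds. The Markov property gives the bound $5^{1+|\xi|_C^2/\delta}$.
\end{proof}

\begin{lemma}\label{domination}
Let $C=C(s,t)$, $Q>0$ and $y\in\R^N$. Let each of $V_1,V_2$ be one of the operators $U_{s,t}$, $U^*_{s,t}$, $\varphi\mapsto G_C*\varphi$, and let $\pi_1^x,\pi_2^x$ be their increment laws. Then
\begin{equation}\label{dom1}
V_1\big[E_Q(\cdot-y)\big]\le5E_{Q+\frac\kappa2C}(\cdot-y).
\end{equation}
If $\pi_1^x\prec\pi_2^x$ for all $x$, and $0\le\varphi\le E_Q(\cdot-y)$, then for all $\eps>0$
\begin{equation}\label{dom2}
V_1\varphi\le R(\eps)V_2\varphi+\eps E_{Q+\kappa C}(\cdot-y).
\end{equation}
\end{lemma}

\begin{proof}
The exponential bound of Lemma \ref{increments} holds for $G_C$ too. Together with \eqref{EQ} it gives \eqref{dom1}. Next, the measure $\rho=(\pi_1^x-R(\eps)\pi_2^x)_+$ has mass at most $\eps$, and $\rho\le\pi_1^x$. Since $\varphi^2\le E_{Q/2}(\cdot-y)$, the Cauchy--Schwarz inequality and \eqref{dom1} give
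\[
\int\varphi(x+z)\,\rho(dz)\le\big(\eps\,V_1[\varphi^2](x)\big)^{1/2}\le\sqrt{5\eps}\,E_{Q+\kappa C}(x-y).
\]
This is \eqref{dom2}, after renaming $\eps$.
\end{proof}

\section{The Upper Bound}\label{S6}

\begin{propo}\label{upper}
For all $x$ and $s<t$ we have $\pi^x_{s,t}\le\gamma\,G_{\kappa C(s,t)}$.
\end{propo}

\begin{proof}
Fix $\Sigma>0$ and $T_0>s$ in $J$. Let $u_t=U_{s,t}G_{\kappa\Sigma}$ and
\[
\M:=\sup_{s\le t\le T_0}\ \sup_{\R^N}\frac{u_t}{G_{\kappa P_t}} .
\]
By \eqref{dom1}, $\M\le5(\det P_{T_0}/\det\Sigma)^{1/2}<\infty$. Take $T\in(s,T_0]$ and $\Sigma'>0$, and set $w_t=u_t*G_{\kappa F_t}$, so that $w_s=G_{\kappa W}$. We claim that on every stage $[t',t'']$
\begin{equation}\label{upstep}
w_{t''}\le R(\eps)\,w_{t'}+\eps\M\,G_{\kappa W}\qquad\text{for all }\eps>0 .
\end{equation}
Write $C=C(t',t'')$. On a past stage, apply \eqref{dom2} with $V_1=U_{t',t''}$, $V_2=G_C*{}$ and $Q=\kappa P_{t'}$. Since $u_{t'}\le\M G_{\kappa P_{t'}}$ and $P_{t''}\le2P_{t'}$, we get, using \eqref{gauss},
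\[
u_{t''}\le R(\eps)\,\kappa^{N/2}\,G_{\kappa C}*u_{t'}+2^{N/2}\eps\M\,G_{\kappa P_{t''}} .
\]
Convolution with $G_{\kappa F_{t''}}$ gives \eqref{upstep}. On a future stage, \eqref{dom1} and $F_{t'}\le2F_{t''}$ give
\[
w_{t''}(y)=\int u_{t'}\,U^*_{t',t''}\big[G_{\kappa F_{t''}}(\cdot-y)\big]\le5\cdot2^{N/2}\,w_{t'}(y),
\]
and the claim is proved.

By Lemma \ref{stages} and \eqref{chain} with $\eps=1/2$, we obtain $w_T\le(\gamma+\M/2)G_{\kappa W}$. Letting $\Sigma'\to0$ gives $u_T\le(\gamma+\M/2)G_{\kappa P_T}$. As $T$ is arbitrary and $\M$ is finite, $\M\le2\gamma$. Finally we let $\Sigma\to0$.
\end{proof}

\section{The Lower Bound}\label{S7}
Throughout this section $u_t=U_{s,t}G_\Sigma$ and $w_t=u_t*G_{F_t}$, so that $w_s=G_W$.

\subsection{Positivity in measure}

\begin{lemma}\label{reverse}
For all $x$ and $s<T$ we have $G_{C(s,T)}\prec\pi^x_{s,T}$.
\end{lemma}

\begin{proof}
It suffices to prove that $\cH(w_{t'}|w_{t''})\le\gamma$ on every stage $[t',t'']$. Indeed, Lemma \ref{stages}, \eqref{Hprec} and \eqref{chain} then give $G_W\prec w_T$, and we let $\Sigma,\Sigma'\to0$. Write $C=C(t',t'')$.

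Consider a past stage. Let $\phi_t=G_{C(t',t)}*u_{t'}$, which solves \eqref{model}, and let $v=\log(u+\delta)$ with $\delta>0$. By \eqref{struct} and Young's inequality,
\[
\frac d{dt}\int\phi\,v=\int\phi\,ADv\cdot Dv-\int(A+B)Dv\cdot D\phi\ge-\gamma\,\I_t(\phi_t)=-\gamma\frac d{dt}h(\phi_t).
\]
We integrate over $[t',t'']$ and let $\delta\to0$. Since $\phi_{t'}=u_{t'}$ and $h(\phi_t)$ is nondecreasing,
\[
\cH(G_C*u_{t'}\,|\,u_{t''})\le\gamma\big(h(G_C*u_{t'})-h(u_{t'})\big).
\]
By Proposition \ref{entropy} and $C\le P_{t'}$, the matrix of second moments of $G_C*u_{t'}$ is at most $\gamma P_{t'}$. So \eqref{relG} and Proposition \ref{entropy} give
\[
h(G_C*u_{t'})\le h(G_{P_{t'}})+\gamma\le h(u_{t'})+\gamma .
\]
Convolving both arguments of $\cH$ with $G_{F_{t''}}$, we obtain $\cH(w_{t'}|w_{t''})\le\gamma$.

Consider a future stage. The densities $w_{t'}$ and $w_{t''}$ are the averages of $G_{F_{t'}}(\cdot-x)$ and $G_{F_{t''}}(\cdot-x-z)$ against the same probability measure $\pi^x_{t',t''}(dz)\,u_{t'}(x)\,dx$. Since $F_{t''}\le F_{t'}\le2F_{t''}$, \eqref{relG} gives
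\[
\cH\big(G_{F_{t'}}(\cdot-x)\,\big|\,G_{F_{t''}}(\cdot-x-z)\big)\le\frac N2+\frac14|z|^2_{F_{t''}^{-1}} .
\]
By joint convexity and Lemma \ref{increments}, $\cH(w_{t'}|w_{t''})\le\frac N2+\gamma\tr(CF_{t''}^{-1})\le\gamma$.
\end{proof}

\subsection{Near-diagonal estimate}
Let $Z$ be a random vector uniformly distributed in the unit ball of $\R^N$.

\begin{lemma}\label{near}
For all $x$ and $s<T$ we have $\pi^x_{s,T}\ge\gamma^{-1}\law\big(2\,C(s,T)^{1/2}Z\big)$.
\end{lemma}

\begin{proof}
Proposition \ref{upper} implies $u_t\le\gamma G_{\kappa P_t}$. We claim that on every stage
\begin{equation}\label{lowstep}
w_{t'}\le R(\eps)\,w_{t''}+\eps\,G_W(0)\qquad\text{for all }\eps>0 .
\end{equation}
Let $C=C(t',t'')$. Lemma \ref{reverse} allows us to use \eqref{dom2} with $V_1=G_C*{}$. On a past stage we take $V_2=U_{t',t''}$ and $Q=\kappa P_{t'}$, and get
\[
G_C*u_{t'}\le R(\eps)\,u_{t''}+\gamma\eps\,G_{\kappa P_{t''}} .
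\]
We convolve this with $G_{F_{t''}}$. On a future stage we take $V_2=U^*_{t',t''}$ and $Q=F_{t''}$, and get
\[
G_{F_{t'}}(\cdot-y)\le R(\eps)\,U^*_{t',t''}\big[G_{F_{t''}}(\cdot-y)\big]+\gamma\eps\,G_{\kappa F_{t'}}(\cdot-y).
\]
We integrate this against $u_{t'}$. In both cases the error is at most $\gamma\eps\,G_{W'}$ for some $W'\ge W$, which proves \eqref{lowstep}.

By Lemma \ref{stages} and \eqref{chain}, $G_W\le R(\eps)w_T+\eps G_W(0)$. Let $\Sigma'\to0$ and take $\eps=1/(2e)$. We find
\[
u_T(y)\ge\gamma^{-1}(\det P_T)^{-1/2}\qquad\text{for }|y|_{P_T^{-1}}\le2,
\]
that is, $u_T\,dy\ge\gamma^{-1}\law(2P_T^{1/2}Z)$. It remains to let $\Sigma\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
We adapt the classical chaining argument, see \cite{FabStr}. Let $C=C(s,t)$; the case $C=0$ is trivial. Take $y=C\xi$ in the range of $C$. Split $[s,t]$ into $k=\lfloor|\xi|_C^2\rfloor+1$ intervals whose Gramians $C_j$ satisfy $|\xi|_{C_j}\le1$. The unit ball centered at $C_j^{1/2}\xi$ lies in the ball of radius $2$ centered at the origin, so
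\[
\law\big(C_j\xi+C_j^{1/2}Z\big)\le2^N\law\big(2C_j^{1/2}Z\big).
\]
Lemma \ref{near} and the Markov property yield
\[
\pi^x_{s,t}\ge\gamma^{-k}\law(y+Y),\qquad Y:=\sum_{j=1}^kC_j^{1/2}Z_j,
\]
where the $Z_j$ are independent copies of $Z$.

On the range of $C$, use linear coordinates in which $C$ is the identity. Then $|y|=|\xi|_C$, and $Y$ has covariance $\mathrm{Id}/(N+2)$. By Pr\'ekopa's theorem the density of $Y$ is log-concave. As it is even, it is continuous at the origin and attains its maximum there. This maximum is at least $\gamma^{-1}$, because $\mathbb P(|Y|\le2)\ge3/4$. So every point $y$ has a neighbourhood on which
\[
\pi^x_{s,t}(dz)\ge\gamma^{-1}e^{-\gamma|z|^2}dz .
\]
By a countable covering, this holds on the whole range of $C$.

Together with Proposition \ref{upper} and \eqref{gauss}, this gives $K^{-1}G_{C/L}\le\pi^x_{s,t}\le KG_{LC}$, with $K,L$ depending only on the data. By remark (b) of Section \ref{weak}, the same bounds hold for the increment laws of $U_{s,t}$. This is \eqref{aronson} for smooth $a$, and the general case follows by approximation.\qed

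\section{Necessity of the Condition}\label{S8}
In this section $\gamma$ depends only on $N$. Theorem \ref{th2} follows from a quantitative statement.

\begin{propo}\label{growth}
There is $\eps_0=\eps_0(N)\in(0,\frac14]$ with the following property. For every crossing chain $t_0<\dots<t_m$ with $m>9$ and every $\eps\in(0,\eps_0]$, there are $\Sigma>0$ and a scalar function $a$ on $\R^N\times(t_0,t_m)$, smooth in $x$, with $|a-1|\le2\eps$, such that for $A=aB$
\[
\det\big(\Sigma+C(t_0,t_m)\big)^{1/2}\,\|U_{t_0,t_m}G_\Sigma\|^2_{L^2}\ge\gamma^{-1}\eps^4(m-9).
\]
\end{propo}

We select pairs of adjacent time intervals and place a plane wave on each interval. We then show that the contributions of the pairs to the $L^2$ norm add up.

\subsection{Selection of the intervals}
Let $s=t_0$ and $T=t_m$. Conditions \eqref{cross} are open, so we can take $\Sigma=\Sigma'$ so small that no $[t_{k-1},t_k]$ is a stage. The continuous nondecreasing functions
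\[
\alpha(t)=\log\det P_t,\qquad\beta(t)=-\log\det F_t
\]
then both increase by at least $\log2$ on each $[t_{k-1},t_k]$. Divide $[s,T]$ into consecutive \emph{cells} $I_1,\dots,I_\ell$, on each of which $\alpha+\beta$ increases by the same amount $\sigma\in[\frac1{20},\frac1{10}]$. Let $\sigma\alpha_j$ and $\sigma\beta_j$ be the increments of $\alpha$ and $\beta$ on $I_j$, so that $\alpha_j+\beta_j=1$.

\begin{lemma}\label{select}
There is a set $\J\subset\{1,\dots,\ell-1\}$ of indices of equal parity such that
\[
\sum_{j\in\J}\alpha_j\beta_{j+1}\ge\frac{m-9}{32},
\]
and every $j\in\J$ satisfies $\alpha_j\beta_{j+1}>0$, $\alpha_{j+1}\le4\alpha_j$ and $\beta_j\le4\beta_{j+1}$.
\end{lemma}

\begin{proof}
Put $\Theta=\sum_{j<\ell}\alpha_j\beta_{j+1}$. Take two consecutive intervals of the chain, and let $S_1,S_2$ be the sets of indices of the cells contained in the first and in the second. Since $\sigma^{-1}\log2-2\ge4$, we have $\sum_{S_1}\alpha_j\ge4$ and $\sum_{S_2}\beta_j\ge4$.

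If $\beta_j\ge\frac12$ throughout $S_1$, the terms of $\Theta$ with $j,j+1\in S_1$ add up to at least $\frac32$. The same holds for $S_2$ if $\alpha_j\ge\frac12$ throughout $S_2$. Otherwise $\alpha_i>\frac12>\alpha_k$ for some $i\in S_1$ and $k\in S_2$, and then $\alpha_j\beta_{j+1}\ge\frac14$ for some $i\le j<k$. Summing over disjoint pairs of intervals of the chain, we get $\Theta\ge(m-1)/8$.

If $\alpha_{j+1}>4\alpha_j$, the $j$-th term of $\Theta$ is at most $\frac14\alpha_{j+1}\beta_{j+1}$. If $\beta_j>4\beta_{j+1}$, it is at most $\frac14\alpha_j\beta_j$. Moreover
\[
\sum_{j\le\ell}\alpha_j\beta_j=\sum_{j\le\ell}\alpha_j-\sum_{j\le\ell}\alpha_j^2\le\sum_{j\le\ell}\alpha_j-\sum_{j<\ell}\alpha_j\alpha_{j+1}\le\Theta+1 .
\]
Hence the remaining terms add up to at least $(\Theta-1)/2$. Among them we keep the nonzero ones of the parity that gives the larger sum.
\end{proof}

\subsection{Choice of the plane waves}
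Suppose that on a cell with Gramian $C$ we have $a=1+2\eps\cos(\eta\cdot x+\vartheta)$, with $\eta\ne0$. By Lemma \ref{waves} of the Appendix, the solution operator of the cell acts by
\begin{equation}\label{scatter}
e^{ip\cdot x}\longmapsto\sum_{k\in\mathbb Z}z_k(p)\,e^{ik\vartheta}\,e^{i(p+k\eta)\cdot x},
\end{equation}
where the $z_k$ are real and independent of $\vartheta$. With $p'=p+\eta$, they satisfy
\begin{equation}\label{ampl}
|z_0(p)-1|\le2|p|_C^2,\qquad|z_1(p)+\eps\,Cp\cdot p'|\le3\eps|p|_C|p'|_C\big(\eps+|p|_C^2+|p'|_C^2\big).
\end{equation}
We write $z_k^{(j)}$ for the coefficients of the cell $I_j$.

Fix $j\in\J$. Let $C_1,C_2$ be the Gramians of $I_j,I_{j+1}$. Let $P$ be the past at the beginning of $I_j$ and $F$ the future at the end of $I_{j+1}$, so that $W=P+C_1+C_2+F$. Choose $\xi_0,\xi_2$ with $|\xi_0|_P=|\xi_2|_F=1$ that maximize
\[
\lambda_1:=|\xi_0|^2_{C_1},\qquad\lambda_2:=|\xi_2|^2_{C_2}.
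\]
Since $\det(P+C_1)=e^{\sigma\alpha_j}\det P$ and $\det(F+C_2)=e^{\sigma\beta_{j+1}}\det F$,
\begin{equation}\label{lambda}
\sigma\alpha_j/N\le\lambda_1\le1,\qquad\sigma\beta_{j+1}/N\le\lambda_2\le1 .
\end{equation}
Lemma \ref{select} gives
\[
C_2\le(e^{\sigma\alpha_{j+1}}-1)(P+C_1)\le16\sigma\alpha_jP\le16N\lambda_1P,
\]
and in the same way $C_1\le16N\lambda_2F$. So the vectors $\zeta=\xi_0/\sqrt{\lambda_1}$ and $\zeta'=\xi_2/\sqrt{\lambda_2}$ satisfy
\[
|\zeta|_{C_1}=|\zeta'|_{C_2}=1,\qquad|\zeta|_{C_2}\le4\sqrt N,\qquad|\zeta'|_{C_1}\le4\sqrt N .
\]
Let $\xi_1=\zeta$ if $|C_2\zeta\cdot\zeta'|\ge\frac14$. Failing that, let $\xi_1=\zeta'$ if $|C_1\zeta\cdot\zeta'|\ge\frac14$. In the remaining case let $\xi_1=\zeta+\zeta'$. After a small perturbation, $\xi_1$ differs from $\xi_0$ and $\xi_2$, and
\begin{equation}\label{xi1}
|\xi_1|_{C_1},\,|\xi_1|_{C_2}\le6\sqrt N,\qquad|C_1\xi_0\cdot\xi_1|\ge\tfrac15\sqrt{\lambda_1},\qquad|C_2\xi_1\cdot\xi_2|\ge\tfrac15\sqrt{\lambda_2}.
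\end{equation}
With $\rho\in(0,\frac14]$ to be fixed, we use on $I_j$ and $I_{j+1}$ the wave vectors
\[
\eta_j=\rho(\xi_1-\xi_0),\qquad\eta_{j+1}=\rho(\xi_2-\xi_1).
\]

Let $|\theta|_W\le\rho^2$ and $p_i=\rho\xi_i+\theta$ for $i=0,1,2$. Then $p_1=p_0+\eta_j$ and $p_2=p_1+\eta_{j+1}$. Also
\begin{equation}\label{small}
|p_0|_P\le2\rho\le\tfrac12,\qquad|p_2|_F\le2\rho\le\tfrac12 .
\end{equation}
From $C_1\le\lambda_1P$ and \eqref{xi1} we deduce
\[
|p_0|_{C_1}\le2\rho\sqrt{\lambda_1},\qquad|p_1|_{C_1}\le\gamma\rho,\qquad|C_1p_0\cdot p_1|\ge\rho^2\sqrt{\lambda_1}\big(\tfrac15-\gamma\rho\big).
\]
The same holds with $(p_2,C_2,\lambda_2)$ in place of $(p_0,C_1,\lambda_1)$. By \eqref{ampl} we can therefore fix $\rho$ and $\eps_0$, depending only on $N$, so that
\begin{equation}\label{transfer}
|z_1^{(j)}(p_0)|\ge\tfrac1{10}\eps\rho^2\sqrt{\lambda_1},\qquad|z_1^{(j+1)}(p_1)|\ge\tfrac1{10}\eps\rho^2\sqrt{\lambda_2}.
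\end{equation}

\subsection{Proof of Proposition \ref{growth}}
The pairs $(I_j,I_{j+1})$, $j\in\J$, do not overlap. We give their cells the wave vectors just defined, with independent phases uniformly distributed in $[0,2\pi]$. On the other cells we take $a=1$ and $\eta=0$. There \eqref{scatter} holds with $z_0(p)=e^{-|p|_C^2}$ and $z_k=0$ for $k\ne0$, so the first bound in \eqref{ampl} is still valid.

By \eqref{scatter}, a cell maps the Fourier transform $\hat u(p)=\int e^{-ip\cdot x}u\,dx$ to
\[
\sum_kz_k(p-k\eta)\,e^{ik\vartheta}\,\hat u(p-k\eta).
\]
When we average its squared modulus over $\vartheta$, all mixed terms vanish. Doing so cell by cell and using Plancherel's theorem, we obtain
\begin{equation}\label{paths}
(2\pi)^N\,\E\|U_{s,T}G_\Sigma\|_{L^2}^2=\sum_{k\in\mathbb Z^\ell}\int_{\R^N}\bigg[e^{-|p|^2_\Sigma}\prod_{r=1}^\ell z^{(r)}_{k_r}\Big(p+\sum_{r'<r}k_{r'}\eta_{r'}\Big)\bigg]^2dp .
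\end{equation}
All terms are nonnegative. For each $j\in\J$ we keep the term with $k_j=k_{j+1}=1$ and all other $k_r=0$, and in it we keep only the points $p=p_0$ with $|\theta|_W\le\rho^2$. These points fill a set of measure at least $\gamma^{-1}(\det W)^{-1/2}$. By \eqref{ampl} and \eqref{small},
\[
e^{-|p_0|^2_\Sigma}\prod_{r<j}z_0^{(r)}(p_0)\ge1-2|p_0|_P^2\ge\tfrac12,\qquad\prod_{r>j+1}z_0^{(r)}(p_2)\ge1-2|p_2|_F^2\ge\tfrac12 .
\]
Inserting these bounds, \eqref{transfer} and \eqref{lambda} into \eqref{paths}, we arrive at
\[
\E\|U_{s,T}G_\Sigma\|_{L^2}^2\ge\gamma^{-1}\eps^4(\det W)^{-1/2}\sum_{j\in\J}\alpha_j\beta_{j+1} .
\]
Some choice of the phases does at least as well as the mean. Since $W\le2(\Sigma+C(s,T))$, Lemma \ref{select} completes the proof.\qed

\subsection{Proof of Theorem \ref{th2}}
Any run of consecutive times of a crossing chain is again a crossing chain. So, if an interval with infinite crossing number is cut in two, one of the parts has infinite crossing number. Given $m$, cut $J$ at the middle time of a chain of length $2m$. Both parts contain a chain of length $m$. We continue in a part with infinite crossing number, with a larger $m$, and keep the chain lying in the other part.

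This produces chains of unbounded length on non-overlapping intervals. On each of them we define $a$ by Proposition \ref{growth}, with $\min\{\eps_0,\eps/2\}$ in place of $\eps$. Elsewhere we put $a=1$. The supremum in Theorem \ref{th2} is then infinite.

On the other hand, $U_{s,t}G_\Sigma$ is nonnegative and has mass at most one. The upper bound in \eqref{aronson} would therefore give
\[
\|U_{s,t}G_\Sigma\|^2_{L^2}\le\|U_{s,t}G_\Sigma\|_{L^\infty}\le K\det\big(\Sigma+C(s,t)\big)^{-1/2},
\]
a contradiction.\qed

\section{Equations with a Linear Drift}\label{S9}

\begin{lemma}\label{halving}
Suppose that there is $\lambda\ge1$ such that $\int_I|\xi|_B^2\,dt\le\lambda\int_{I'}|\xi|_B^2\,dt$ for every $\xi$, every compact interval $I\subset J$ and both halves $I'$ of $I$. Then $n(B)\le2N\lambda+1$.
\end{lemma}

\begin{proof}
Let $t_0<\dots<t_m$ be a crossing chain, $C=C(t_0,t_m)$ and $C_k=C(t_{k-1},t_k)$. Restricting to the range of $C$, we may assume $C>0$. If $[t_{k-1},t_k]$ lies in one half of $[t_0,t_m]$, then one of $C(t_0,t_{k-1})$ and $C(t_k,t_m)$ is at least $C/\lambda$. By \eqref{cross}, $C_k\not\le C/\lambda$, whence $\tr(C^{-1}C_k)>1/\lambda$. These traces add up to $N$, and at most one interval of the chain lies in neither half.
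\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The functions $q(t)=|\xi|^2_{B(t)}$ belong to a finite-dimensional space of analytic functions, on which we fix a norm. At each $t\in J$, finitely many derivatives determine an element of this space, and this property is open in $t$. By compactness there are $k$ and $c>0$ such that $\sum_{j\le k}|q^{(j)}(t)|\ge c\|q\|$ on $J$.

Let $I\ni t$ have small length $r$. By equivalence of norms on polynomials, the Taylor polynomial of $q$ of degree $k$ at $t$ has mean absolute value comparable to $\sum_{j\le k}r^j|q^{(j)}(t)|\ge cr^k\|q\|$, both on $I$ and on each half of $I$. The remainder is $O(r^{k+1}\|q\|)$. So the hypothesis of Lemma \ref{halving} holds for $r\le r_0$, for some $r_0>0$. For $r>r_0$ both integrals are comparable to $\|q\|$. Theorem \ref{th1} applies.

(ii) For \eqref{kinetic} we have $\Phi(t)(y,v)=(y+\nu(t)v,v)$, where $\nu(t)=\int_0^t\mu$. Hence, for $\xi=(\xi_y,\xi_v)$,
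\[
q(t):=|\xi|^2_{B(t)}=|\xi_v-\nu(t)\xi_y|^2 .
\]
Let $I'$ be a half of $I$, and put $b=|\xi_y|\int_I\mu$. By the doubling property, $\nu$ increases by at least $c\int_I\mu$ across the middle third of $I'$. So $\sqrt q\ge cb/2$ on one of the outer thirds, and the mean of $q$ over $I'$ is at least $c^2b^2/12$. Also $q(t)\le2q(t')+2b^2$ for $t\in I$ and $t'\in I'$. The hypothesis of Lemma \ref{halving} follows.

(iii) The Gramians are invertible because $\nu$ is strictly monotone. Given $m$, take $0<\rho<3^{-m}$ and $t_k=-\rho+3^k\rho^2$ for $0\le k\le m$. Let $e\in\R^d$ be a unit vector. For $\xi=(0,e)$ we have $q\equiv1$, so the first condition in \eqref{cross} follows from $t_k-t_{k-1}>t_{k-1}-t_0$.

For $\xi=(e,0)$ we have $q=\nu^2$. Extend $\mu$ by zero to $t\ge0$. Since $(\log\mu)'\le-2\rho^{-3}$ on $[-\rho,0)$, we have $\mu(t+r)\le e^{-2r/\rho^3}\mu(t)$ for $t\ge-\rho$ and $r\ge0$. Integrating, we see that $|\nu|$ obeys the same inequality, and that $\psi(t)=\int_t^\infty\nu^2$ satisfies $\psi(t+r)\le e^{-4r/\rho^3}\psi(t)$. As $t_k-t_{k-1}\ge2\rho^2$, we get $\psi(t_{k-1})>2\psi(t_k)$, which gives the second condition in \eqref{cross}. Thus $n(B)=\infty$, and Theorem \ref{th2} applies.
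\end{proof}

\section{Appendix}

\subsection{Well-posedness and approximation}\label{A1}
Assume first that $a$ has bounded $x$-derivatives of every order, and let $a_{\rm sym}$ be its symmetric part. The operator $\dive(A^TD\,\cdot\,)$ generates the It\^o equation
\[
dX=\sqrt2\,B^{1/2}a_{\rm sym}^{1/2}(X,t)\,d\mathsf w+b(X,t)\,dt,\qquad b_i=\sum_jD_jA_{ij},
\]
where $\mathsf w$ is a Brownian motion. After the time change $d\tau=(1+\tr B)\,dt$, the coefficients and all their $x$-derivatives are bounded. So the equation defines a smooth stochastic flow \cite[Ch.~4]{Kun}, whose displacement and $x$-derivatives have moments of all orders, bounded uniformly in $x$. It follows that \eqref{incr} solves the adjoint equation and preserves the Schwartz class, locally uniformly in time. The same construction for $A(x,-\tau)^T$ gives $U_{s,t}$. An integration by parts shows that the two operators are adjoint.

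Gaussian initial data therefore produce positive Schwartz functions. For such a function $f$, Taylor's formula gives
\[
|Df(x)|^2\le c(N)\,f(x)\sup_{|y-x|\le1}\big(f(y)+|D^2f(y)|\big),
\]
so $|Df|^2/f$ decreases rapidly. The formulas for the derivatives of $h(u_t)$, $h(w_t)$ and $h(\phi_t)$ follow by differentiating $\int f\log(f+\delta)$, integrating in time, and letting $\delta\to0$ with dominated convergence.

Now let $a$ be measurable. Convolution in $x$ commutes with $B(t)^{1/2}D$. Hence, if $u\in L^\infty_tL^2_x$ and $\partial_tu=\dive(B^{1/2}V)$ with $V,B^{1/2}Du\in L^2$, mollification in $x$ shows that $u\in C_tL^2_x$ and
\[
\frac d{dt}\|u\|_{L^2}^2=-2\int V\cdot B^{1/2}Du .
\]
This gives uniqueness. Let $a^{(k)}$ be mollifications of $a$ in $x$, and $u^{(k)}$ the corresponding solutions with a fixed datum in $L^2$. They are bounded in the energy class, and $a^{(k)}\to a$ boundedly a.e. So a weak limit $u$ solves \eqref{eq}. The energy identity for $u^{(k)}-u$ then gives
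\[
\sup_t\|u^{(k)}_t-u_t\|^2_{L^2}\le\Lambda\iint|(a^{(k)}-a)B^{1/2}Du|^2\longrightarrow0 .
\]

\subsection{Auxiliary Lemmas}
The \emph{depth} of a sequence $c_1,\dots,c_\ell\ge0$ is the largest $m$ for which \eqref{depth} holds with some indices $0\le k_0<\dots<k_m\le\ell$. It is zero exactly when all the $c_k$ vanish.

\begin{lemma}\label{sequences}
If $c_1,\dots,c_\ell\ge0$ has depth at most $d$, then $\sum_k\sqrt{c_k}\le6^d\big(\sum_kc_k\big)^{1/2}$.
\end{lemma}

\begin{proof}
We argue by induction on $\ell$. We may assume $\sum c_k=1$, so that $d\ge1$. Let $j$ be the first index with $c_1+\dots+c_j>\frac12$. The terms before $c_j$ have sum at most $\frac12$ and depth at most $d$. The terms after $c_j$ have sum less than $\frac12$. Their depth is at most $d-1$, because a family \eqref{depth} with $k_0\ge j$ remains admissible when the index $0$ is placed in front of it. Hence
\[
\sum_k\sqrt{c_k}\le1+\frac{6^d+6^{d-1}}{\sqrt2}\le6^d .\qedhere
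\]
\end{proof}

\begin{lemma}\label{waves}
Let $A=(1+2\eps\cos(\eta\cdot x+\vartheta))B$ on a time interval with Gramian $C$, where $\eta\ne0$ and $0<\eps\le\frac14$. Then \eqref{scatter} and \eqref{ampl} hold.
\end{lemma}

\begin{proof}
The coefficients are invariant under the translations by vectors $y$ with $\eta\cdot y\in2\pi\mathbb Z$. So the solution with datum $e^{ip\cdot x}$ is $e^{ip\cdot x}$ times a smooth periodic function of $\eta\cdot x+\vartheta$. Put $p_k=p+k\eta$, $q_k(t)=|p_k|_{B(t)}$ and $N_k=|p_k|_C$. The Fourier coefficients of the periodic function satisfy
\[
z_k'=-q_k^2z_k-\eps\,(Bp_k\cdot p_{k-1})\,z_{k-1}-\eps\,(Bp_k\cdot p_{k+1})\,z_{k+1},
\]
with initial values $z_k=\delta_{k0}$. The sum $\sum|z_k|^2$ is nonincreasing for this system. Hence the $z_k$ are uniquely determined, real and independent of $\vartheta$, and $|z_0|\le1$. Multiplying by $z_k$ and summing over $k\ne0$,
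\begin{align*}
\frac12\frac d{dt}\sum_{k\ne0}z_k^2&\le-(1-2\eps)\sum_{k\ne0}q_k^2z_k^2+\eps q_0\big(q_1|z_1|+q_{-1}|z_{-1}|\big)\\
&\le-\frac14\sum_{k\ne0}q_k^2z_k^2+2\eps^2q_0^2 .
\end{align*}
Thus $\int\sum_{k\ne0}q_k^2z_k^2\,dt\le8\eps^2N_0^2$. The equations for $z_0$ and $z_1$ and the Cauchy--Schwarz inequality now give, at all times,
\[
|z_0-1|\le(1+4\eps^2)N_0^2\le2N_0^2,\qquad|z_1|\le\eps\int q_1(q_0+q_2|z_2|)\,dt\le2\eps N_0N_1 .
\]
At the final time,
\[
z_1+\eps\,Cp_0\cdot p_1=-\int\Big[q_1^2z_1+\eps(Bp_1\cdot p_0)(z_0-1)+\eps(Bp_1\cdot p_2)z_2\Big]dt .
\]
The right-hand side is at most $\eps N_0N_1(2N_1^2+2N_0^2+\sqrt8\,\eps)$ in absolute value, which proves \eqref{ampl}.
\end{proof}

\end{document}
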